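\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
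\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\NE}{NE}

\begin{document}

\title{Circuits and the positivity of Frobenius on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvajal-Rojas and \"Ozavc{\i} determined when the Frobenius support of a $\bQ$-factorial projective toric variety is movable, nef, or ample. We give a short proof of their theorem by computing the least degree of the Frobenius support on a circuit. One clause of the theorem, on the last term of a chain of divisorial contractions, fails for a smooth Fano threefold; we prove it with the moving cone in place of the nef cone. We also determine when the Frobenius support is big.
\end{abstract}

\maketitle

\section{Introduction}

Mori's theorem \cite{Mori} recognizes projective space by the ampleness of its tangent sheaf. In characteristic $p>0$, the Frobenius map $F$ of a variety $X$ supplies other natural sheaves whose positivity one may test, namely the \emph{Frobenius-trace kernels}
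\[
\sE_{X,e}\coloneqq (F^e_*\sO_X/\sO_X)^{\vee},\qquad e>0.
\]
Carvajal-Rojas and Patakfalvi \cite{CP} began the study of their positivity and found that it constrains the extremal contractions of $X$.

Let $X$ be a $\bQ$-factorial projective toric variety. By work of Thomsen and Achinger \cite{Thomsen,Achinger}, each $\sE_{X,e}$ is a direct sum of divisorial sheaves. The nonzero numerical classes of the summands, as $e$ varies, form the \emph{Frobenius support} $\FS(X)$, and they generate the \emph{$F$-effective cone} $\Frob(X)$. We call $\FS(X)$ nef, ample, or big if all its elements are, and say that it \emph{moves} if it lies in the moving cone of divisors $\Mov(X)$.

\begin{question}
Which toric varieties have a Frobenius support with one of these properties?
\end{question}

The main theorem of Carvajal-Rojas and \"Ozavc{\i} \cite[\S5.2.3]{CO} answers this for all the properties except bigness. In their terminology, an extremal divisorial contraction is \emph{inert} if the ray generator that it removes is an \emph{integral} combination of the generators of the smallest cone of the target containing it. The variety $X$ is \emph{divisorially inert} if each of its extremal divisorial contractions is inert, and \emph{birationally inert} if in addition it has no small extremal contraction.

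\begin{theoremA}[Theorem \ref{thm.Main}]
Let $X$ be a $\bQ$-factorial projective toric variety.
\begin{enumerate}
\item $\FS(X)$ moves exactly when every toric small $\bQ$-factorial modification of $X$ is divisorially inert. The cones $\Frob(X)\subset\Mov(X)$ then share their facets on $\partial\Eff(X)$.
\item $\FS(X)$ is nef exactly when $X$ is Fano and birationally inert. The cones $\Frob(X)\subset\Nef(X)$ then share their facets on $\partial\Eff(X)$, and there is a chain $X\to X_1\to\cdots\to X_n$ of inert extremal divisorial contractions with $n<\rho(X)$ and $\Mov(X_n)=\Eff(X_n)$.
\item $\FS(X)$ is ample exactly when $\rho(X)=1$.
\end{enumerate}
\end{theoremA}

Two points of comparison with \cite{CO} are needed. First, the chain in (b) is asserted there to end with $\Nef(X_n)=\Eff(X_n)$. \emph{We do not prove that assertion, because it is false}: Example \ref{ex.Threefold} is a smooth counterexample. This is our only change to the theorem. Second, two cones of full dimension \emph{share their facets on $\partial\Eff(X)$} if a supporting hyperplane of $\Eff(X)$ cuts out a facet of one exactly when it cuts out a facet of the other. This is the sense in which the claim is argued in \cite{CO}. The two facets need not coincide as sets (Example \ref{ex.Surface}).

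The proof in \cite{CO} treats the three kinds of extremal contraction separately. It passes through lemmas on lattice points in zonotopes, the local structure of divisorial contractions, asymptotic multiplicities, and the Frobenius supports of weighted blowups of $\bP^d$. We use none of these. An extremal ray is spanned by a minimal relation $\sum b_iu_i=0$ among the ray generators, with coprime integer coefficients. If some $b_i$ is negative, we show in a few lines (Lemma \ref{lem.Key}) that
\[
\text{the least degree of $\FS(X)$ on this relation is }\ 1-\sum_{b_i<0}|b_i|.
\]
This gives the equivalences in (a) and (b). A second short lemma handles the facets and (c), and the chain is built by star subdivisions. Our only inputs are the splitting of $F^e_*\sO_X$ and textbook toric Mori theory.

The same point of view settles bigness, which is left open for singular varieties in \cite[\S5.2.3]{CO}.

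\begin{theoremB}[Theorem \ref{thm.Big}]
$\FS(X)$ is big exactly when the vectors of each minimal positive relation among the ray generators generate a subgroup of finite index prime to $p$ in the group generated by all ray generators.
\end{theoremB}

We describe the summands of $F^e_*\sO_X$ by rounding linear forms, following Bondal \cite{Bondal}. For smooth varieties, Bondal also gave a numerical condition on invariant curves (normal degrees at least $-1$, with at most one equal to $-1$), which is the forerunner of the criterion in (b). The lower bound in Lemma \ref{lem.Key} is the integrality argument used for inert contractions in \cite[\S5]{CO}; the simplification lies in showing directly that it is always attained. Circuit relations of walls are used together with Bondal's classes in \cite[\S7.5]{Cox}, and those classes that lie on $\partial\Eff(X)$ are studied in \cite{BHPSS}. For smooth $X$, Cheng and \"Ozavc{\i} \cite{ChO} recently gave another proof of (c), by showing that a smooth variety with ample Frobenius-trace kernel has no nontrivial contractions.

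\begin{convention}
The ground field is algebraically closed of characteristic $p>0$, and $q$ denotes a power of $p$. Toric varieties are projective, $\bQ$-factorial, and of dimension $d\geq 1$. The cones $\Eff$, $\Mov$, $\Nef$, and $\NE$ are closed.
\end{convention}

\section{Preliminaries on Toric Mori Theory}\label{sec.Prelim}

We state the standard facts that we need. Our reference is \cite{CLS}; these facts depend only on fans and hold in every characteristic (see also \cite{Reid,FujinoSato}).

Let $X$ be a toric variety with dual lattices $M$ and $N$. Let $u_1,\dots,u_r\in N$ be its primitive ray generators, $P_1,\dots,P_r$ the corresponding divisors, and $\pi_1,\dots,\pi_r$ their numerical classes. The $\pi_i$ span $N^1(X)_\bR$, subject only to
\[
\sum_i\langle m,u_i\rangle\pi_i=0,\qquad m\in M_\bR .
\]
Thus $N_1(X)_\bR$ is the space of \emph{relations} $R\colon\sum b_iu_i=0$, with $\pi_i\cdot R=b_i$. The cone $\Eff(X)$ is generated by the $\pi_i$, the big classes form its interior, and $-K_X=\sum P_i$.

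\subsection{Circuits and extremal contractions}
The \emph{support} of a relation is $I=\{i\mid b_i\neq0\}$. A \emph{circuit} is a nonzero relation with coprime integer coefficients that is, up to scalars, the only relation among the $u_i$ with $i\in I$. For a circuit $R$ we set
\[
w(R)\coloneqq\sum_{b_i<0}|b_i|.
\]

\begin{theorem}[{\cite{Reid}, \cite[\S\S6.3, 6.4, 11.1, 15.3, 15.4]{CLS}}]\label{thm.Reid}
The cone $\NE(X)$ is strongly convex and is generated by the wall relations of the fan. In particular, each extremal ray is spanned by a circuit $R$ with at least two positive coefficients, called an \emph{extremal relation}.
\begin{enumerate}
\item The contraction of $R$ is a fibration, divisorial, or small according as $R$ has zero, one, or at least two negative coefficients.
\item If $b_j$ is the only negative coefficient, then the target $Y$ is a toric variety with ray generators $u_i$, $i\neq j$. The $u_i$ with $b_i>0$ span a cone of $Y$, and the fan of $X$ is the star subdivision of that of $Y$ at $u_j$.
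\item Conversely, star subdividing the fan of a toric variety $Y$ at a primitive vector not on one of its rays gives a toric variety with one more ray, whose map to $Y$ is an extremal divisorial contraction.
\end{enumerate}
\end{theorem}

In (b), the contraction is inert exactly when $b_j=-1$. Hence, for an extremal relation,
\begin{equation}\label{eq.Inert}
w(R)\leq1\iff\text{the contraction of $R$ is a fibration or is inert divisorial.}
\end{equation}

\subsection{The moving cone}
A toric small $\bQ$-factorial modification of $X$, or \emph{modification} for short, is a toric variety $X'$ with the same lattice and the same ray generators as $X$. We identify $N^1(X')_\bR$ with $N^1(X)_\bR$. There are finitely many modifications, $X$ among them. Their nef cones have disjoint nonempty interiors, and
\begin{equation}\label{eq.Mov}
\Mov(X)=\bigcup_{X'}\Nef(X')=\bigcap_{j=1}^r\langle\pi_i\mid i\neq j\rangle_{\bR_{\geq0}};
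\end{equation}
see \cite[Theorem 15.1.10 and Proposition 15.2.4]{CLS}.

\begin{lemma}\label{lem.Mov}
The dual cone $\Mov(X)^\vee$ is generated by the relations with at most one negative coefficient. Its extremal rays are those spanned by the non-small extremal relations of the modifications of $X$.
\end{lemma}

\begin{proof}
The first claim is dual to the intersection formula in \eqref{eq.Mov}. So an extremal ray of $\Mov(X)^\vee$ is spanned by a relation $R$ with at most one negative coefficient. The facet $\Mov(X)\cap R^\perp$ is the finite union of the faces $\Nef(X')\cap R^\perp$. One of these must be a facet, and then $R$ is extremal in $\NE(X')$. Conversely, a non-small extremal relation of $X'$ lies in the subcone $\Mov(X)^\vee$ of $\NE(X')$, so it is extremal there too.
\end{proof}

\section{Degrees of the Frobenius Support}\label{sec.Degrees}

For $m\in M_\bR$, put
\[
c_i(m)\coloneqq\lceil\langle m,u_i\rangle\rceil-\langle m,u_i\rangle\in[0,1),\qquad
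\eps(m)\coloneqq\sum_i\lceil\langle m,u_i\rangle\rceil\pi_i=\sum_ic_i(m)\pi_i .
\]
The class $\eps(m)$ is zero only if all $c_i(m)$ vanish, and it is big if none does. For a relation $R$ we have
\begin{equation}\label{eq.Degree}
\eps(m)\cdot R=\sum_ib_i\lceil\langle m,u_i\rangle\rceil=\sum_ib_ic_i(m).
\end{equation}

By \cite[Theorem 2]{Achinger}, the summands of $(F^e_*\sO_X)^\vee$ are the sheaves $\sO_X(E)$ such that $qE\sim\sum a_iP_i$ for some integers $0\leq a_i<q=p^e$. For $E=\sum n_iP_i$, this says that $n_i-a_i/q=\langle m,u_i\rangle$ for some $m\in q^{-1}M$ and all $i$; that is, $n_i=\lceil\langle m,u_i\rangle\rceil$. Writing $M[1/p]=\bigcup_qq^{-1}M$, we obtain
\begin{equation}\label{eq.FS}
\FS(X)=\{\eps(m)\mid m\in M[1/p]\}\setminus\{0\}.
\end{equation}
In particular, all modifications of $X$ have the same Frobenius support.\footnote{In \cite[\S3]{CO}, $\FS(X)$ is also described as the set of nonzero lattice points of $\sum_i[0,1)\pi_i$, which is $\eps(M_\bR)\setminus\{0\}$. Our proof of Theorem A applies unchanged to this a priori larger set.}

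\subsection{Birational contractions}

\begin{lemma}\label{lem.Key}
Let $R$ be a circuit with coefficients of both signs. The minimum of $\eps\cdot R$ over $\eps\in\FS(X)$ is $1-w(R)$, and it is attained at a big class.
\end{lemma}

\begin{proof}
Set $w=w(R)$. In \eqref{eq.Degree}, the first sum is an integer and the second is greater than $-w$. Hence $\eps(m)\cdot R\geq1-w$ for all $m$.

Let $I$ be the support of $R$. Since the $b_i$ are coprime, and since $-w<1-w<\sum_{b_i>0}b_i$, we can choose $n_i\in\bZ$ and $t_i\in(0,1)$, for $i\in I$, such that
\[
\sum_{i\in I}b_in_i=1-w=\sum_{i\in I}b_it_i .
\]
The numbers $n_i-t_i$ satisfy the only linear relation among the $u_i$, $i\in I$. So they are the values on these vectors of some element of $M_\bR$. The open set
\[
\{m\in M_\bR\mid n_i-1<\langle m,u_i\rangle<n_i\text{ for all }i\in I\}
\]
is therefore nonempty. By density, it contains some $m\in M[1/p]$ for which none of $\langle m,u_1\rangle,\dots,\langle m,u_r\rangle$ is an integer. Then $\eps(m)$ is big, it lies in $\FS(X)$, and $\eps(m)\cdot R=\sum b_in_i=1-w$.
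\end{proof}

\begin{corollary}\label{cor.Key}
An extremal relation of a modification of $X$ is nonnegative on $\FS(X)$ if and only if its contraction is a fibration or is inert divisorial.
\end{corollary}

\begin{proof}
If $w(R)=0$, then $R$ is nonnegative on all of $\Eff(X)$. Otherwise, combine Lemma \ref{lem.Key} with \eqref{eq.Inert}.
\end{proof}

\subsection{Fibrations}

\begin{lemma}\label{lem.Span}
Let $R$ be either zero or a circuit with nonnegative coefficients spanning an extremal ray of $\Mov(X)^\vee$. Then $\FS(X)\cap R^\perp$ spans $R^\perp\subset N^1(X)_\bR$.
\end{lemma}

\begin{proof}
Let $I$ be the support of $R$ and let $W$ be the span of the $u_i$, $i\in I$. We claim that the images $\bar u_j\in N_\bR/W$, for $j\notin I$, are nonzero and span distinct rays. This is clear if $R=0$. If it failed for $R\neq0$, there would be a relation $A$, not supported in $I$, with at most one positive and at most one negative coefficient outside $I$. For $t\gg0$, both $tR+A$ and $tR-A$ would lie in $\Mov(X)^\vee$ by Lemma \ref{lem.Mov}, contradicting the extremality of $R$.

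Fix $j\notin I$. Choose $m,v\in M\cap W^\perp$ such that $\langle v,\bar u_j\rangle>0$, and such that $\langle m,\bar u_k\rangle=0$ exactly when $\bar u_k\in\bR\bar u_j$. Take $q\gg0$ and move from $m/q$ to $m/q+v/q^2$. The round-up of the value on $u_j$ jumps from $0$ to $1$. No other round-up changes: nonzero values are small and keep their sign, while the remaining zero values stay zero or become slightly negative. Thus
\[
\pi_j=\eps(m/q+v/q^2)-\eps(m/q).
\]
Both terms lie in $\FS(X)\cup\{0\}$, and both lie in $R^\perp$ by \eqref{eq.Degree}. Finally, the $\pi_j$ with $j\notin I$ span $R^\perp$, since a relation orthogonal to them is supported in $I$ and is therefore a multiple of $R$.
\end{proof}

\section{On Big Frobenius Supports}

This section is not used in the proof of Theorem A. Let $L\subset N$ be the subgroup generated by $u_1,\dots,u_r$. For a circuit $R$, let $L_R\subset L$ be generated by the vectors in its support.

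\begin{theorem}\label{thm.Big}
$\FS(X)$ is big if and only if $L/L_R$ is finite of order prime to $p$ for every circuit $R$ with nonnegative coefficients.
\end{theorem}

\begin{proof}
These circuits span the extremal rays of $\Eff(X)^\vee$, the cone of nonnegative relations. So $\FS(X)$ fails to be big exactly when $\eps(m)\neq0$ and $\eps(m)\cdot R=0$ for one such $R$ and some $m\in M[1/p]$. By \eqref{eq.Degree}, this says that the homomorphism $L\to\bZ[1/p]/\bZ$ induced by $m$ is nonzero and kills $L_R$. Every homomorphism $L\to\bZ[1/p]/\bZ$ is induced by some $m$, because the target is divisible and $N$ is free. A nonzero one killing $L_R$ exists exactly when $L/L_R$ is infinite or has order divisible by $p$.
\end{proof}

\begin{corollary}[{\cite[Theorem A]{CO}}]
A smooth toric variety has big Frobenius support if and only if it is $\bP^d$.
\end{corollary}

\begin{proof}
As in \cite{CO}, we use that a smooth projective fan has a nonempty set of ray generators with sum zero, every proper subset of which spans a cone \cite[Proposition 3.2]{Batyrev}. This sum is a circuit. If $\FS(X)$ is big, it has $d+1$ terms by Theorem \ref{thm.Big}. The cones spanned by $d$ of them then cover $N_\bR$, so $X\simeq\bP^d$. Conversely, every nonzero effective class on $\bP^d$ is ample.
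\end{proof}

\section{On Movable, Nef, and Ample Frobenius Supports}

\subsection{The moving cone and blowing down}

\begin{proposition}\label{prop.Moves}
$\FS(X)$ moves if and only if every modification of $X$ is divisorially inert.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.Mov}, $\FS(X)$ moves if and only if every non-small extremal relation of every modification is nonnegative on it. Apply Corollary \ref{cor.Key}.
\end{proof}

\begin{proposition}\label{prop.Chain}
If $\FS(X)$ moves, there is a chain $X_0\to X_1\to\cdots\to X_n$ of inert extremal divisorial contractions such that $X_0$ is a modification of $X$, every $\FS(X_i)$ moves, and $\Mov(X_n)=\Eff(X_n)$.
\end{proposition}

\begin{proof}
We use induction on $\rho(X)$. If no modification of $X$ has an extremal divisorial contraction, then Lemma \ref{lem.Mov} shows that $\Mov(X)^\vee$ is generated by nonnegative relations. So $\Mov(X)=\Eff(X)$, and we take $n=0$.

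Otherwise, some modification contracts onto a toric variety $Y$ whose ray generators are the $u_i$ with $i\neq j$, for some $j$. A relation on $Y$ with at most one negative coefficient is also such a relation on $X$, with $b_j=0$, and its degree \eqref{eq.Degree} is the same on both varieties. Hence $\FS(Y)$ moves, by Lemma \ref{lem.Mov}. By induction, there is a chain $X_1\to\cdots\to X_n$ as required, where $X_1$ is a modification of $Y$. Let $X_0\to X_1$ be the star subdivision at $u_j$. By Theorem \ref{thm.Reid}(c), this is an extremal divisorial contraction and $X_0$ is a modification of $X$. It is inert by Proposition \ref{prop.Moves}.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm.Main}
Statements \textup{(a)}, \textup{(b)}, and \textup{(c)} of Theorem A hold.
\end{theorem}

\begin{proof}
(a) The equivalence is Proposition \ref{prop.Moves}. Suppose that $\Frob(X)\subset\Mov(X)$. Both cones have full dimension, by Lemma \ref{lem.Span} with $R=0$. A supporting hyperplane of $\Eff(X)$ is $R^\perp$ for a nonzero relation $R$ with nonnegative coefficients. If it cuts out a facet of $\Mov(X)$, then $R$ is a multiple of a circuit by Lemma \ref{lem.Mov}, and $R^\perp$ cuts out a facet of $\Frob(X)$ by Lemma \ref{lem.Span}. The converse follows from the inclusion of the two cones.

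(b) By Corollary \ref{cor.Key}, $\FS(X)$ is nef if and only if $X$ is birationally inert. Assume that this holds. Each extremal relation $R$ has two positive coefficients and $w(R)\leq1$, so $-K_X\cdot R=\sum b_i>0$ and $X$ is Fano. Each extremal relation also lies in $\Mov(X)^\vee$, so $\Nef(X)=\Mov(X)$. The claim on facets now follows from (a). Moreover, $X$ is its only modification, by \eqref{eq.Mov}. The chain of Proposition \ref{prop.Chain} therefore starts at $X$, and $n=\rho(X)-\rho(X_n)<\rho(X)$.

(c) If $\rho(X)=1$, every nonzero effective class is ample. Conversely, let $\FS(X)$ be ample and pick an extremal relation $R$, so that $R$ is positive on $\FS(X)$. By Lemma \ref{lem.Key}, $R$ has no negative coefficient. By Lemmas \ref{lem.Mov} and \ref{lem.Span}, the hyperplane $R^\perp$ is spanned by $\FS(X)\cap R^\perp=\emptyset$. Hence $\rho(X)=1$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Theorem B]{CO}}]
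Let $X$ be smooth. Then $\sE_{X,e}$ is nef for all $e>0$ if and only if every birational extremal contraction of $X$ is a smooth blowup. In that case, the chain in Theorem A\textup{(b)} consists of smooth blowups.
\end{corollary}

\begin{proof}
A toric smooth blowup has a relation $u_j=\sum_{i\in J}u_i$, so it is inert. Conversely, let $X\to Y$ be inert with $X$ smooth and $u_j=\sum_{i\in J}b_iu_i$. Let $\sigma$ be a maximal cone of $Y$ containing $u_j$, and let $i\in J$. Replacing the generator $u_i$ of $\sigma$ by $u_j$ gives a maximal cone of $X$, so $b_i|\det\sigma|=1$. The other maximal cones of $Y$ are cones of $X$. Thus $Y$ is smooth, all $b_i$ equal $1$, and $X\to Y$ blows up an orbit closure. Now apply Theorem \ref{thm.Main}.
\end{proof}

\begin{remark}
Lemma \ref{lem.Key} also shows that if every big class in $\FS(X)$ is ample, then no extremal relation has a negative coefficient, so $\Nef(X)=\Eff(X)$. This is the nontrivial implication in the characterization of maximal ample $F$-signature in \cite[\S6]{CO}.
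\end{remark}

\subsection{Sharpness}
In Theorem A(b), we have $\Nef(X_n)=\Eff(X_n)$ exactly when $\FS(X_n)$ is nef, since in that case $\Nef(X_n)=\Mov(X_n)$. This always holds for surfaces, which have no small contractions. It can fail for every choice of chain in dimension three.

\begin{example}[The chain need not reach $\Nef=\Eff$]\label{ex.Threefold}
Let $X$ be the $\bP^1$-bundle $\bP(\sO\oplus\sO(1,1))$ over $\bP^1\times\bP^1$. Its ray generators are
\[
x_1=(1,0,0),\quad x_2=(-1,0,1),\quad y_1=(0,1,0),\quad y_2=(0,-1,1),\quad z_\pm=(0,0,\pm1),
\]
and its maximal cones are the $\langle x_i,y_j,z_\pm\rangle$. Every wall relation is one of
\[
x_1+x_2-z_+=0,\qquad y_1+y_2-z_+=0,\qquad z_++z_-=0,
\]
or a sum of two of them. These three are linearly independent, so they are the extremal relations. Thus $X$ is a smooth birationally inert Fano threefold, $\FS(X)$ is nef, and $\Nef(X)\neq\Eff(X)$.

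The two divisorial contractions of $X$ are exchanged by a symmetry. The target $Y$ of the first has maximal cones $\langle x_1,x_2,y_j\rangle$ and $\langle x_i,y_j,z_-\rangle$. Its wall relations are
\[
y_1+y_2-x_1-x_2=0,\qquad x_1+x_2+z_-=0,
\]
and their sum. So $Y$ has a small contraction, a fibration, and no extremal divisorial contraction. Every chain of extremal divisorial contractions from $X$ therefore ends at $X$ or at a copy of $Y$, and neither satisfies $\Nef=\Eff$.

This contradicts the last clause of part (b) of the main theorem of \cite{CO}, and the last clause of Theorem B there. The argument for those clauses assumes that a divisorial contraction pushes nef classes forward to nef classes. Here the divisor of $x_1$ is nef on $X$, but on $Y$ it has degree $-1$ on the curve that is blown up.
\end{example}

\begin{example}[Shared facets need not be equal]\label{ex.Surface}
Let $S$ be the toric surface with ray generators
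\[
u_1=(1,0),\quad u_2=(0,1),\quad u_3=(-1,-1),\quad u_4=(1,-1),\quad u_5=(-1,1).
\]
Its wall relations are
\[
u_1=u_2+u_4,\quad u_2=u_1+u_5,\quad u_4=2u_1+u_3,\quad u_5=2u_2+u_3,\quad u_4+u_5=0,
\]
so $\FS(S)$ is nef. Removing $u_4$ and $u_5$ gives a morphism $S\to\bP^2$. The pullback $H$ of a line spans the extremal ray of $\Nef(S)$ orthogonal to the third and fourth relations. Suppose that $\eps(m)$ lies on this ray, and write $c_i=c_i(m)$. By \eqref{eq.Degree},
\[
2c_1+c_3=c_4<1\qquad\text{and}\qquad2c_2+c_3=c_5<1,
\]
so $c_1+c_2+c_3<1$. This sum is the degree of $\eps(m)$ on the relation $u_1+u_2+u_3=0$, hence an integer. So all $c_i$ vanish and $\eps(m)=0$. As $H$ is extremal in $\Nef(S)\supset\Frob(S)$, it follows that $H\notin\Frob(S)$.

Thus the equality $\Frob=\Nef$ for birationally inert Fano varieties, suggested in a remark of \cite[\S5.2.3]{CO}, does not hold in general. Moreover, $X=S\times\bP^1$ has nef Frobenius support, and the fibers of $X\to S$ cut out the facet $\Frob(S)\times0$ of $\Frob(X)$ and the facet $\Nef(S)\times0$ of $\Nef(X)=\Mov(X)$. These lie in $\partial\Eff(X)$ and span the same hyperplane, but they are different.
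\end{example}

\end{document}
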